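\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyps}[theo]{Hypotheses}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\fa{\mathfrak a}
\def\cD{\mathcal D}
\def\eps{\varepsilon}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dimension-free estimates for rough magnetic fields]{Dimension-free Riesz transforms and maximal inequalities for Schr\"odinger systems with rough magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Magnetic Schr\"odinger operators, Riesz transform, maximal inequalities, dimension-free estimates, concentration of measure.}
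\subjclass[2020]{35J47, 47D08, 42B20, 60G44}

\begin{abstract}
We prove that the Riesz transform $(\nabla-ia)(1-\Delta_a)^{-1/2}$ is bounded on $L^p(\R^d)$, for every $p\in(1,\infty)$, by a constant which depends only on $p$ and on the supremum of the operator norm of the magnetic field. The field is merely measurable, and its Hilbert--Schmidt norm may grow with $d$. More generally, for systems $-\Delta_a+V$ with unbounded fields controlled by the matrix potential $V$, we obtain two-sided square root estimates and maximal inequalities in the whole range $p\in(1,\infty)$, uniformly in the dimension and in the number of components. The main new fact is that a bounded magnetic field has a Lipschitz continuous effective electric potential, with dimension-free bounds.
\end{abstract}

\maketitle

\section{Introduction}

Addona, Leone, Lorenzi, Ouhabaz and Rhandi \cite{ALLOR} proved maximal inequalities for the operator $A=-\Delta_a+V$ on $L^p(\R^d;\C^m)$, and the boundedness of its Riesz transforms for $p\in(1,2]$, when the eigenvalues of $V$ are comparable. Following \cite{Stein,Dz}, they looked for constants which depend neither on $d$ nor on $m$. For $p\le2$ the obstacle method of \cite{OSS}, used in \cite{CJLL} to prove the Coulhon--Duong conjecture, has since given a very general answer: Ouhabaz \cite{Ou} showed that every scalar magnetic Riesz transform is of weak type $(1,1)$ with an absolute constant.

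For $p>2$ no estimate can be uniform in $a$, and the question is which quantity controls the Riesz transform. The theorems of Shen \cite{Shen} and Ben Ali \cite{BA} assume pointwise bounds on the magnetic field $B$ and on $\nabla B$, and their constants depend on $d$. The dimension-free results that we know of either exploit a group structure, which covers constant fields \cite{CMZ,LP}, or rest on a Bochner formula \cite{Bakry,Li} or a pointwise gradient estimate \cite{CDLY}. In the magnetic case the Bochner formula contains $\dv B$. For differential forms, derivatives of the curvature are avoided in \cite{HW}, but the constants depend on the dimension.

In this paper we show that the operator norm of $B$ suffices, in every dimension and for every $p\in(1,\infty)$. This is the smallest of the normalized unitarily invariant norms. For $N$ particles in an external field it does not depend on $N$, while the Hilbert--Schmidt norm grows like $\sqrt N$. We write $\nabla_a=\nabla-ia$ and $\Delta_a=-\nabla_a^*\nabla_a$, and we work under the following conditions.

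\begin{hyps}\label{hyp}
There are $\kappa\ge1$, $\sigma\in[0,2)$ and a locally Lipschitz function $w\colon\R^d\to[1,\infty)$ with $|\nabla w|\le\kappa w^\sigma$, such that:
\begin{enumerate}[\rm(i)]
\item $a\in L^2_{\rm loc}(\R^d;\R^d)$, and its field $B=(\partial_ja_k-\partial_ka_j)_{j,k}$ is locally bounded;
\item $V=W^2+U$, where $W$ and $U$ take values in the real symmetric $m\times m$ matrices, $W$ is locally Lipschitz, $U$ is measurable and $w^2\le U\le\kappa w^2$;
\item for every $t>0$, almost everywhere on the convex hull of $\{w<t\}$,
\[
\op{B}\le\kappa t^2,\qquad \sum_{j=1}^d(\partial_jW)^2\le\kappa^2t^4 .
\]
\end{enumerate}
\end{hyps}

The basic case is $\op B\le\kappa$, $V=w=1$. If $w$ has convex sublevel sets, the condition on $B$ is just $\op B\le\kappa w^2$. Because of the term $W^2$, the eigenvalues of $V$ need not be comparable.

\begin{theo}\label{main}
Assume Hypotheses $\ref{hyp}$ and let $p\in(1,\infty)$. The following assertions hold with a constant $C$ which depends only on $p$, $\kappa$ and $\sigma$.
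\begin{enumerate}[\rm(a)]
\item {\bf Riesz transform and reverse inequality.} For every $u\in D(A^{1/2})$,
\[
C^{-1}\|A^{1/2}u\|_p\le\|\nabla_au\|_p+\|V^{1/2}u\|_p\le C\|A^{1/2}u\|_p .
\]
\item {\bf Maximal inequality.} For every $u\in D(A)$ and every unit vector $e\in\R^d$,
\[
\|\Delta_au\|_p+\|Vu\|_p+\|\nabla_a(e\cdot\nabla_au)\|_p\le C\|Au\|_p .
\]
\end{enumerate}
\end{theo}

We are not aware of an earlier dimension-free bound for $p>2$ in the basic case, even for smooth fields. A bound on the entries of $B$ would not be enough, and (b) fails for the full Hessian; see Remark \ref{final}. Maximal inequalities for other classes of potentials with non-comparable eigenvalues can be found in \cite{KLMR,ALL}.

The difficulty is that the commutator of $\nabla_a$ with $A$ has the size of the Hilbert--Schmidt norm of $B$, which may be of order $\sqrt d$. Our remedy is that a field which is large in this sense also raises the energy. In Theorem \ref{eff} we build from $B$ a function $\mu$ which dominates the smooth part of the field and, up to a small first-order term, the rough part of $a$. At the same time $\mu^2\le C(1-\Delta_a)$. The identity $dB=0$ makes $\mu$ Lipschitz continuous with constant $2\sup\op B$, and the rest follows from concentration of measure. We can then add a large multiple of $\mu^2$ to $A$, which makes the commutator small, and remove it afterwards.

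The other ingredients are adaptations of known ideas. Section \ref{sec:dia} is a version of the method of \cite{OSS,CJLL,Ou}. Passing from a variational inequality and a reverse inequality to the Riesz transform is an idea of \cite{AC}. Bounding the magnetic energy from below through commutators goes back to \cite{AHS}, and Lemma \ref{weight} is a weighted estimate of the kind used in \cite{MPRS}.

\subsection*{Organization of the paper}
Section \ref{sec:sys} collects general facts on the operators, and Section \ref{sec:dia} the estimates for $p\le2$. The effective potential is constructed in Section \ref{sec:eff}. Assertions (a) and (b) are proved in Sections \ref{sec:riesz} and \ref{sec:max}. The appendix contains a Gaussian inequality and an extension lemma.

\subsection*{Notation}
The Euclidean norm of a vector or of an array is $|\cdot|$. Thus $|B|$ is the Hilbert--Schmidt norm, while $\op B$ is the operator norm. The norm $\|f\|_p\in[0,\infty]$ is that of $|f|$ in $L^p(\R^d)$, $p'$ is the conjugate exponent, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$. Operators act componentwise on tuples of functions. \emph{No constant denoted by $C$ or $c$ depends on $d$ or $m$.} When we only say that a function is bounded, the bound may depend on $d$.

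\section{Magnetic Schr\"odinger systems}\label{sec:sys}

Let $a\in L^2_{\rm loc}(\R^d;\R^d)$, and let $V\ge1$ be a real symmetric matrix with entries in $L^1_{\rm loc}(\R^d)$. Set $\cD u=(\nabla_au,V^{1/2}u)$ and
\[
\fa(u,v)=\langle\cD u,\cD v\rangle,\qquad D(\fa)=\{u\in L^2(\R^d;\C^m):\cD u\in L^2\}.
\]
We call the associated operator $A$ \emph{admissible} and write $\fa(u)=\fa(u,u)$. By \cite[Sections 2 and 3]{ALLOR}, the form is closed, $C_c^\infty$ is dense in $D(\fa)$, and $|\nabla|u||\le|\nabla_au|$. Moreover, if $V\ge\ell$, then
\begin{equation}\label{dia}
|e^{-tA}f|\le e^{-\ell t}e^{t\Delta}|f| .
\end{equation}
Hence $A^{-s}$ has norm at most $\ell^{-s}$ on every $L^p$, for $s>0$. For $\Lambda>0$, the operator
\[
(A+\Lambda)^{1/2}-A^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\Lambda t})e^{-tA}\,t^{-3/2}dt
\]
has norm at most $\sqrt\Lambda$ on $L^p$. Therefore, replacing $A$ by $A+\Lambda$ changes the constants in Theorem \ref{main} by a factor which depends only on $\Lambda$.

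We say that $A$ \emph{satisfies $(R_p)$ with constant $c$} if $\|\cD u\|_p\le c\|A^{1/2}u\|_p$ for all $u\in D(\fa)$. Since $\langle A^{1/2}u,g\rangle=\fa(u,A^{-1/2}g)$, property $(R_{p'})$ implies
\begin{equation}\label{rev}
\|A^{1/2}u\|_p\le c\|\cD u\|_p .
\end{equation}
For the same reason, $(R_p)$ and $(R_{p'})$ together imply
\begin{equation}\label{var}
\|\cD u\|_p\le c^2\sup\{|\fa(u,v)|:v\in D(\fa),\ \|\cD v\|_{p'}\le1\}.
\end{equation}

All our estimates are invariant under $a\mapsto a+\nabla\phi$, $u\mapsto e^{i\phi}u$, for real $\phi\in H^1_{\rm loc}(\R^d)$. So we may always assume that $\dv a=0$. If in addition $B$ and $V$ are locally bounded, we call $A$ \emph{regular}. In this case $\Delta a_k=\sum_j\partial_jB_{jk}$, so that $a\in W^{1,q}_{\rm loc}$ for all $q<\infty$.

\begin{lemma}\label{core}
If $A$ is regular and $p\in(1,\infty)$, then $A(C_c^\infty)$ and $A^{1/2}(C_c^\infty)$ are dense in $L^p$. In particular, it suffices to check $(R_p)$ on $C_c^\infty$.
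\end{lemma}

\begin{proof}
If $g\in L^{p'}$ annihilates $A(C_c^\infty)$, then $\Delta_ag=Vg$, and $g\in W^{2,p'}_{\rm loc}$ by elliptic regularity. Kato's inequality gives $\Delta|g|\ge|g|$, whence $g=0$. The second density follows because $A^{-1/2}$ is bounded on $L^p$ and has dense range. Finally, if $A^{1/2}u_n\to A^{1/2}u$ in $L^p$, then $u_n\to u$ in $L^p$ and $\cD u_n\to\cD u$ in distributions.
\end{proof}

\begin{lemma}\label{weight}
Let $p\in(1,\infty)$ and $K\ge1$. There are $\delta\in(0,1]$ and $C$, depending only on $p$ and $K$, with the following property. Let $A$ be regular and let $\rho\ge1$ be locally Lipschitz, with
\begin{equation}\label{rho}
|\nabla\rho|\le\delta\rho^2,\qquad \|\rho v\|_2^2\le K\fa(v),\quad v\in D(\fa).
\end{equation}
Then, for $u\in C_c^\infty$ and $\beta\in\{p,2p\}$,
\[
\int\rho^\beta|u|^p\,dx\le C\re\langle Au,\rho^{\beta-2}|u|^{p-2}u\rangle .
\]
\end{lemma}

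\begin{proof}
Let $\varphi=\rho^{\beta/2-1}\max\{|u|,\eps\}^{p/2-1}$. The product rule gives
\[
\fa(\varphi u)=\re\langle Au,\varphi^2u\rangle+\big\||u|\nabla\varphi\big\|_2^2 .
\]
Computing separately on $\{|u|>\eps\}$ and on its complement, we find
\[
|u||\nabla\varphi|\le|1-2/p|\,\big|\nabla|\varphi u|\big|+C_p\delta\rho|\varphi u| .
\]
Hence $\||u|\nabla\varphi\|_2\le(|1-2/p|+C_p\delta\sqrt K)\,\fa(\varphi u)^{1/2}$. The factor in brackets is less than $1$ for small $\delta$, and then $\|\rho\varphi u\|_2^2\le C\re\langle Au,\varphi^2u\rangle$. Let $\eps$ tend to $0$.
\end{proof}

We end with a commutation formula. Let $A$ be regular and $V=W^2+\rho^2$, with $W$ and the scalar function $\rho$ locally Lipschitz. Put
\[
X_j=\partial_j-ia_j\quad(j\le d),\qquad X_{d+1}=iW,\qquad X_{d+2}=i\rho .
\]
Then $A=-\sum_\beta X_\beta^2$, and we may redefine $\cD u=(X_\beta u)_\beta$, which changes neither $\fa$ nor $|\cD u|$. Let $Y$ be a real linear combination of the $X_\beta$. The commutators $F_\beta=[Y,X_\beta]$ are multiplication operators, since
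\[
[X_j,X_k]=-iB_{jk},\quad[X_j,X_{d+1}]=i\partial_jW,\quad[X_j,X_{d+2}]=i\partial_j\rho,\quad[X_{d+1},X_{d+2}]=0 .
\]
For $u\in C_c^\infty$ we have $Yu\in D(\fa)$ and, in the dual of $D(\fa)$,
\begin{equation}\label{comm}
AYu=YAu+\sum_\beta X_\beta(F_\beta u)+\sum_\beta F_\beta X_\beta u .
\end{equation}
This is immediate for smooth coefficients and follows in general by mollifying them.

\section{Consequences of the diamagnetic inequality}\label{sec:dia}

Let $A$ be admissible and $\eps>0$. Put $T=e^{-\eps A^{1/2}}$ and $S=\eps^{-1}(1-T)$. By \eqref{dia} and subordination, $|Tf|\le k_\eps*|f|$, where $k_\eps\ge0$ is the kernel of $e^{-\eps(1-\Delta)^{1/2}}$. It has mass $e^{-\eps}$ and does not depend on $A$.

\begin{lemma}\label{obst}
Let $f\in L^1\cap L^2$ and $\lambda>0$. There are $h,b\in L^1\cap L^2$ such that $f=h+Sb$, $|h|\le\lambda$, $h=\lambda b/|b|$ on $\Omega=\{b\ne0\}$, and
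\[
\|h\|_1\le\|f\|_1,\qquad \lambda|\Omega|+\frac1\eps\int_{\R^d\setminus\Omega}k_\eps*|b|\,dx\le\|f\|_1 .
\]
\end{lemma}

\begin{proof}
The map $N(\xi)=(1-\lambda/|\xi|)_+\xi$ is $1$-Lipschitz on $\C^m$. By the contraction principle, the equation $y=f+TN(y)$ has a solution in $L^1\cap L^2$. Set $b=\eps N(y)$ and $h=y-N(y)$. Then
\[
|h|+\eps^{-1}|b|=|y|\le|f|+\eps^{-1}k_\eps*|b| .
\]
Integrating over $\R^d$ and over $\Omega$ gives the two estimates.
\end{proof}

\begin{prop}\label{local}
Let $A$ be admissible, and let $\Gamma\colon D(\fa)\to L^2(\R^d;\C^n)$ be linear. Suppose that $\|\Gamma u\|_2^2\le3\fa(u)$ and that $\Gamma u=0$ almost everywhere on $\{u=0\}$. Then $\|\Gamma A^{-1/2}f\|_r\le C_r\|f\|_r$ for $r\in(1,2]$. In particular, $A$ satisfies $(R_r)$ with constant $C_r$.
\end{prop}

\begin{proof}
Let $h_\eps,b_\eps$ be given by Lemma \ref{obst}. Along a sequence $\eps\to0$, $h_\eps$ converges weakly in $L^2$ to some $h$ with $|h|\le\lambda$ and $\|h\|_1\le\|f\|_1$. Since $0\le S^{-1}-A^{-1/2}\le\eps$, $b_\eps$ converges weakly to $b=A^{-1/2}(f-h)$. Also,
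\[
\lambda\|b_\eps\|_1=\langle h_\eps,b_\eps\rangle\le\re\langle f,b_\eps\rangle-\|A^{-1/4}(f-h_\eps)\|_2^2 .
\]
Lower semicontinuity gives $\lambda\|b\|_1\le\re\langle h,b\rangle$. So $|h|=\lambda$ on $\{b\neq0\}$, and this set has measure at most $\|f\|_1/\lambda$. Outside it, $\Gamma A^{-1/2}f=\Gamma A^{-1/2}h$. As $\|h\|_2^2\le\lambda\|f\|_1$, we obtain
\[
|\{|\Gamma A^{-1/2}f|>\lambda\}|\le4\|f\|_1/\lambda .
\]
The Marcinkiewicz theorem gives the estimate. It applies to $\Gamma=\cD$ because $D(\fa)\subset W^{1,1}_{\rm loc}$.
\end{proof}

\begin{lemma}\label{patch}
Let $A,A_0,\dots,A_n$ be admissible, and let $\chi_0,\dots,\chi_n$ be real functions with $\sum\chi_k^2\le1$. Suppose that, whenever $v_k\in D(\fa_k)$, the function $v=\sum\chi_kv_k$ belongs to $D(\fa)$ and $\fa(v)\le K\sum\fa_k(v_k)$. Then
\[
\|A^{1/2}v\|_r^r\le C_{r,K}\sum_k\|A_k^{1/2}v_k\|_r^r,\qquad r\in(1,2].
\]
\end{lemma}

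\begin{proof}
By the spectral theorem, $\|Su\|_2^2$ is comparable, with absolute constants, to
\[
\langle A(1+\eps^2A)^{-1}u,u\rangle=\inf_z\big(\eps^{-2}\|u-z\|_2^2+\fa(z)\big).
\]
The same holds for the operators $S_k$ built from $A_k$. Hence $\Phi(f_k)=S\sum\chi_kS_k^{-1}f_k$ maps $L^2(\R^d\times\{0,\dots,n\})$ to $L^2$, with norm at most $C_K$.

Write $f_k=h_k+S_kb_k$ as in Lemma \ref{obst}, and put $\Omega=\bigcup\Omega_k$ and $I=\sum\|f_k\|_1$. Then $|\Omega|\le I/\lambda$ and $\|\Phi(h_k)\|_2^2\le C_K\lambda I$. Outside $\Omega$,
\[
\Big|S\sum\chi_kb_k\Big|\le\eps^{-1}\sum k_\eps*|b_k| ,
\]
and the integral of the right-hand side over $\R^d\setminus\Omega$ is at most $I$. So $\Phi$ is of weak type $(1,1)$, hence bounded on $L^r$, uniformly in $\eps$ and $n$.

Apply this to $f_k=S_kv_k=\eps^{-1}\int_0^\eps e^{-tA_k^{1/2}}A_k^{1/2}v_k\,dt$. We have $\|f_k\|_r\le\|A_k^{1/2}v_k\|_r$, and $\Phi(f_k)=Sv\to A^{1/2}v$ in $L^2$ as $\eps\to0$. Fatou's lemma ends the proof.
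\end{proof}

\section{The effective potential of a bounded magnetic field}\label{sec:eff}

In this section $\dv a=0$, $\op B\le\kappa$ and $\tau\in(0,1]$. Let $P_t=e^{t\Delta/2}$ and $B_t=P_tB$. We define
\begin{gather*}
c_t=\Big(\int_0^tP_{t-s}(|B_s|^2)\,ds\Big)^{1/2},\qquad \mu=\big(P_\tau(c_\tau^2)\big)^{1/2},\\
G=\int_0^\tau B_{2s}\,ds,\qquad\theta_j=\sum_k\partial_kG_{jk}.
\end{gather*}
These functions are bounded, and $\dv\theta=0$ because $G$ is antisymmetric.

\begin{theo}\label{eff}
The following properties hold, with constants independent of $\tau$.
\begin{enumerate}[\rm(i)]
\item The function $\mu$ is $2\kappa$-Lipschitz.
\item The field of $a-\theta$ is $B_{2\tau}$, and $\op{B_{2\tau}}\le\kappa$, $|B_{2\tau}|\le\tau^{-1/2}\mu$.
\item For $r\in(1,\infty)$ and $g\in W^{1,r}(\R^d)$,
\[
\|\theta g\|_r\le C_{r,\kappa}\big(\|\mu g\|_r+\|g\|_r+\tau\|\nabla g\|_r\big).
\]
\item If $u,\nabla_au\in L^2$, then $\|\mu u\|_2\le C_\kappa(\|\nabla_au\|_2+\|u\|_2)$.
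\end{enumerate}
\end{theo}

The first lemma turns a bound on the operator norm of $B$ into bounds on the Hilbert--Schmidt norm of its directional derivatives.

\begin{lemma}\label{lip}
For $t>0$, $c_t$ is $2\kappa$-Lipschitz, and $|\partial_eB_t|\le2\kappa t^{-1/2}$ for every unit vector $e$.
\end{lemma}

\begin{proof}
Let $b_k=\sum_le_lB_{lk}$, so that $|b|\le\kappa$. The identity
\begin{equation}\label{bianchi}
\partial_lB_{jk}+\partial_jB_{kl}+\partial_kB_{lj}=0
\end{equation}
gives $\partial_eB_{jk}=\partial_jb_k-\partial_kb_j$. Hence $|\partial_eB_s|\le2|\nabla P_sb|$, and
\[
\int_0^tP_{t-s}(|\partial_eB_s|^2)\,ds\le4\int_0^tP_{t-s}(|\nabla P_sb|^2)\,ds=4\big(P_t(|b|^2)-|P_tb|^2\big)\le4\kappa^2 .
\]
The first assertion follows from Minkowski's inequality. The second follows from Jensen's inequality $|\partial_eB_t|^2\le P_{t-s}(|\partial_eB_s|^2)$.
\end{proof}

Let $(\xi_t)$ be a Brownian motion starting from $x$, with law $\mathbb P_x$ and expectation $\E_x$. We write $[\,\cdot\,]_q$ for the norm of $L^q(\mathbb P_x)$, and set
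\[
Q=\Big(\int_0^\tau|B_{\tau-t}(\xi_t)|^2dt\Big)^{1/2},\qquad
Z=\int_0^\tau B_{\tau-t}(\xi_t)\,\frac{\xi_\tau-\xi_t}{\tau-t}\,dt .
\]

\begin{lemma}\label{conc}
For $x\in\R^d$ and $q\ge2$, with an absolute constant $C$,
\[
[Q-c_\tau(x)]_q\le C\kappa\sqrt{q\tau},\qquad [Z]_q\le2c_\tau(x)+C\kappa\sqrt{q\tau}.
\]
\end{lemma}

\begin{proof}
We may assume that $q\ge4$. We use the inequality $[M_\tau-M_0]_q\le C\sqrt q\,[\langle M\rangle_\tau^{1/2}]_q$ for real continuous martingales \cite{CK}. Write $c=c_\tau(x)$. The martingale
\[
M_t=\E_x(Q^2\mid\mathcal F_t)=\int_0^t|B_{\tau-s}(\xi_s)|^2ds+c_{\tau-t}(\xi_t)^2
\]
starts from $c^2$. By It\^o's formula and Lemma \ref{lip}, $d\langle M\rangle_t\le16\kappa^2M_t\,dt$. Since $[M_t]_{q/2}\le[Q]_q^2$, it follows that
\[
[Q^2-c^2]_q\le C\kappa\sqrt{q\tau}\,[Q]_q .
\]
Put $y=[Q-c]_q$. Both $c|Q-c|$ and $|Q-c|^2$ are at most $|Q^2-c^2|$. Hence $y(c+y)\le2C\kappa\sqrt{q\tau}\,(c+y)$, which is the first estimate.

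By the stochastic Fubini theorem, $Z=Z_\tau$, where
\[
Z_t=\int_0^tH_s\,d\xi_s,\qquad H_t=\int_0^t\frac{B_{\tau-s}(\xi_s)}{\tau-s}\,ds .
\]
Hardy's inequality gives $\int_0^\tau|H_t|^2dt\le4Q^2$. We also have the deterministic bound $\op{H_t}\le\kappa\log\frac\tau{\tau-t}$, whose square has integral $2\kappa^2\tau$. By It\^o's formula,
\[
|Z|^2=\int_0^\tau|H_t|^2dt+2\int_0^\tau Z_t\cdot H_t\,d\xi_t .
\]
Taking norms in $L^{q/2}(\mathbb P_x)$ and using $[Z_t]_{q/2}\le[Z]_q<\infty$, we obtain
\[
[Z]_q^2\le4[Q]_q^2+C\kappa\sqrt{q\tau}\,[Z]_q .
\]
Thus $[Z]_q\le2[Q]_q+C\kappa\sqrt{q\tau}$, and the second estimate follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{eff}$]
(i) This follows from Lemma \ref{lip} and Minkowski's inequality.

(ii) By \eqref{bianchi}, $\partial_j\theta_k-\partial_k\theta_j=-\Delta G_{jk}=(B-B_{2\tau})_{jk}$. Averaging does not increase the operator norm, and Jensen's inequality gives
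\[
\mu^2=\int_0^\tau P_{2\tau-s}(|B_s|^2)\,ds\ge\tau|B_{2\tau}|^2 .
\]

(iii) Under the measure $dx\,\mathbb P_x$, each $\xi_t$ is distributed according to Lebesgue measure. For $\psi\in C_c^\infty(\R^d;\R^d)$, Gaussian integration by parts gives
\[
\int\E_x\big(Z\cdot\psi(\xi_\tau)\big)dx=\int_0^\tau\!\!\int\sum_{j,k}(B_s)_{jk}\,\partial_kP_s\psi_j\,dx\,ds=-\int\theta\cdot\psi\,dx .
\]
So $-\theta(\xi_\tau)$ is the conditional expectation of $Z$ given $\xi_\tau$, and therefore $\|\theta g\|_r^r\le\int[Zg(\xi_\tau)]_r^r\,dx$. By Lemmas \ref{conc} and \ref{gauss},
\[
[Zg(\xi_\tau)]_r\le C\big((c_\tau(x)+1)[g(\xi_\tau)]_r+\tau[\nabla g(\xi_\tau)]_r\big).
\]
Moreover, $\int c_\tau(x)^r\,\E_x|g(\xi_\tau)|^rdx=\int P_\tau(c_\tau^r)|g|^rdx$. Gaussian concentration for the Lipschitz function $c_\tau$ gives
\[
\big(P_\tau(c_\tau^r)\big)^{1/r}\le P_\tau c_\tau+C_r\kappa\sqrt\tau\le\mu+C_r\kappa ,
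\]
and (iii) follows.

(iv) We may assume that $u\in C_c^\infty$. Put
\[
h=|u|^2,\qquad E=\|\nabla_au\|_2+\|u\|_2,\qquad\nu=\Big(\int_0^\tau P_s(|B_s|^2)\,ds\Big)^{1/2}.
\]
Then $\|\mu u\|_2^2=\int c_\tau(x)^2\,\E_xh(\xi_\tau)\,dx$ and $\|\nu u\|_2^2=\int\E_x(Q^2h(\xi_\tau))\,dx$. Lemma \ref{gauss}, applied to $|Q-c_\tau(x)|$ and $g=|u|$, yields
\begin{equation}\label{fp1}
\|\mu u\|_2\le\|\nu u\|_2+CE .
\end{equation}

Next we compare $\|\nu u\|_2^2=\int_0^\tau\!\int|B_s|^2P_sh\,dx\,ds$ with
\[
J=\int\sum_{j,k}G_{jk}B_{jk}\,h\,dx=\int_0^\tau\!\!\int B_s\cdot P_s(hB)\,dx\,ds .
\]
We have
\[
P_s(hB)-(P_sh)B_s=\int_0^sP_{s-t}\Big(\sum_l\partial_lP_th\;\partial_lB_t\Big)dt .
\]
By Lemma \ref{lip}, the norm of this matrix is at most $4\kappa\sqrt s\,P_s|\nabla h|$. The symmetry of $P_s$ and the Cauchy--Schwarz inequality then give
\begin{equation}\label{fp2}
\big|J-\|\nu u\|_2^2\big|\le3\kappa\tau\int\nu|\nabla h|\,dx\le6\kappa E\|\nu u\|_2 .
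\end{equation}

Finally, let $X_j=\partial_j-ia_j$. Since $[X_j,X_k]=-iB_{jk}$, an integration by parts gives
\[
-iJ=2\sum_{j,k}\langle G_{jk}X_jX_ku,u\rangle=2\sum_k\langle X_ku,\theta_ku\rangle-2\sum_{j,k}\langle G_{jk}X_ku,X_ju\rangle .
\]
As $\op G\le\kappa$, property (iii) and \eqref{fp1} show that $|J|\le CE(\|\nu u\|_2+E)$. Together with \eqref{fp2}, this implies $\|\nu u\|_2\le CE$. Now (iv) follows from \eqref{fp1}.
\end{proof}

\section{First-order Riesz transform}\label{sec:riesz}

By Proposition \ref{local} and \eqref{rev}, assertion (a) of Theorem \ref{main} reduces to $(R_p)$ for $p>2$. We fix such a $p$. We first treat fields whose Hilbert--Schmidt norm is dominated by the potential, then bounded fields, and then the general case.

\begin{prop}\label{ref}
Let $A$ be regular, with $a$ smooth and $V=W^2+\rho^2$, where $W$ and $\rho$ are Lipschitz. Suppose that
\[
\op B\le\kappa,\qquad\sum_j(\partial_jW)^2\le\kappa^2,\qquad|B|+|\nabla\rho|+\kappa\le\gamma\rho,\qquad\rho^2\ge\Lambda\ge\kappa .
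\]
There is $C_p$ such that, if $\Lambda\ge C_p\gamma^2$, then $(R_p)$ holds with constant $C_p$.
\end{prop}

\begin{proof}
Let $\lambda\ge0$, $\ell=\Lambda+\lambda$ and $R=(A+\lambda)^{-1}$. For $\omega_1,\dots,\omega_d\in C_c^\infty$, two integrations by parts give
\begin{align*}
\Big\|\sum_{j\le d}X_j\omega_j\Big\|_2^2&=\sum_{j,k\le d}\big(\langle X_k\omega_j,X_j\omega_k\rangle-i\langle B_{jk}\omega_j,\omega_k\rangle\big)\\
&\le\sum_{j\le d}\big(\|\nabla_a\omega_j\|_2^2+\kappa\|\omega_j\|_2^2\big).
\end{align*}
Hence $\|\sum_{\beta\le d+2}X_\beta\omega_\beta\|_2^2\le3\sum_\beta\fa(\omega_\beta)$. We apply Proposition \ref{local} on $L^{p'}$ to $A+\lambda$ acting on tuples, once with $\Gamma\omega=\sum X_\beta\omega_\beta$ and once with $\Gamma=\cD$. Since $R^{1/2}$ has norm at most $\ell^{-1/2}$, duality gives
\begin{equation}\label{two}
\|R\cD f\|_p\le C_p\ell^{-1/2}\|f\|_p,\qquad
\Big\|R\sum_\beta X_\beta g_\beta\Big\|_p\le C_p\ell^{-1/2}\|(g_\beta)\|_p .
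\end{equation}
Here each $g_\beta$ may itself be a tuple. The second estimate contains the bound $\|R(\rho g)\|_p\le C_p\ell^{-1/2}\|g\|_p$.

Let $u\in C_c^\infty$, $f=(A+\lambda)u$ and $F_{\alpha\beta}=[X_\alpha,X_\beta]$. By \eqref{comm},
\[
X_\alpha u-RX_\alpha f=R\sum_\beta X_\beta(F_{\alpha\beta}u)+R\sum_\beta F_{\alpha\beta}X_\beta u .
\]
The hypotheses give $|(F_{\alpha\beta}u)_{\alpha,\beta}|\le2\gamma\rho|u|$ and $|(\sum_\beta F_{\alpha\beta}X_\beta u)_\alpha|\le2\gamma\rho|\cD u|$. Therefore
\[
\|\cD u-R\cD f\|_p\le C_p\gamma\ell^{-1/2}\|\cD u\|_p .
\]
If $\Lambda/\gamma^2$ is large, this and \eqref{two} imply $\|\cD u\|_p\le C_p\ell^{-1/2}\|f\|_p$, and then
\[
\|\cD Rf-R\cD f\|_p\le C_p\gamma(\Lambda+\lambda)^{-1}\|f\|_p .
\]
By Lemma \ref{core} and \eqref{two}, this holds for all $f\in C_c^\infty$. Integrating against $\pi^{-1}\lambda^{-1/2}d\lambda$, we get
\[
\|\cD A^{-1/2}f-A^{-1/2}\cD f\|_p\le C_p\gamma\Lambda^{-1/2}\|f\|_p .
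\]
Finally, $\|A^{-1/2}\cD f\|_p\le C_p\|f\|_p$, by duality and Proposition \ref{local} with the first choice of $\Gamma$.
\end{proof}

The next lemma removes an added potential.

\begin{lemma}\label{crit}
Let $A$ be regular, with $V\ge W^2$, and let $\rho$ be as in Lemma $\ref{weight}$. Put
\[
\tn v_r=\|(\nabla_av,Wv,\rho v)\|_r,\qquad n(u)=\sup\{|\fa(u,v)|:v\in D(\fa),\ \tn v_{p'}\le1\}.
\]
Suppose that, for $v\in D(\fa)$ and $u\in C_c^\infty$,
\begin{equation}\label{cond}
\|A^{1/2}v\|_{p'}\le K'\tn v_{p'},\qquad\tn u_p\le K'\big(n(u)+\|\rho u\|_p\big).
\end{equation}
Then $\tn u_p\le C_{p,K,K'}\|A^{1/2}u\|_p$ for $u\in C_c^\infty$.
\end{lemma}

\begin{proof}
Let $v=|\rho u|^{p-2}u$. The chain rule and H\"older's inequality give $\tn v_{p'}\le C\|\rho u\|_p^{p-2}\tn u_p$. By Lemma \ref{weight} with $\beta=p$,
\[
\|\rho u\|_p^2\le C\,n(u)\,\tn u_p .
\]
Inserting this in the second condition, we get $\tn u_p\le C\,n(u)$. The first condition gives $n(u)\le K'\|A^{1/2}u\|_p$.
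\end{proof}

\begin{prop}\label{bdd}
Suppose that $\op B\le\kappa t^2$, $\sum_j(\partial_jW)^2\le\kappa^2t^4$ and $V=W^2+t^2$ for some $t\ge1$. Then $A$ satisfies $(R_p)$ with a constant depending only on $p$ and $\kappa$.
\end{prop}

\begin{proof}
By a dilation and a change of gauge, we may assume that $t=1$ and $\dv a=0$. We will choose $\tau\in(0,1]$ and $M\ge2$, and then $\Lambda\ge\kappa$, in terms of $p$ and $\kappa$. Take $\mu$ and $\theta$ from Theorem \ref{eff}, and set
\[
\rho=(\mu^2+\Lambda)^{1/2},\qquad A_0=-\Delta_{a-\theta}+W^2+M^2\rho^2,\qquad A_1=A+\Lambda .
\]
The forms $\fa_0$ and $\fa_1$ have the same domain, because $\theta$ and $\mu$ are bounded. The vector potential $a-\theta$ is smooth, since it is divergence-free and has a smooth field.

By Theorem \ref{eff}(i) and (ii), Proposition \ref{ref} applies to $A_0$, with $M\rho$ in place of $\rho$ and $\gamma=\tau^{-1/2}+3\kappa$, once $\Lambda$ is large in terms of $p,\kappa,\tau$. Then \eqref{var} holds for $A_0$ with a constant $C_0$ that depends \emph{only on $p$}. By Theorem \ref{eff}(iii) with $g=|v|$,
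\[
\|\theta v\|_r\le\eta\|\cD_0v\|_r,\qquad r\in\{2,p,p'\},\qquad\eta=C_{p,\kappa}(M^{-1}+\tau).
\]
We fix $M$ and $\tau$ so that $\eta\le1$ and $6C_0\eta\le1$. Theorem \ref{eff}(iii) also gives $\|\theta v\|_r\le C\tn v_r$. So $\|\cD_0v\|_r$ and $\tn v_r$ are equivalent, with constants depending on $p$ and $\kappa$.

By Theorem \ref{eff}(iv), $\|\rho v\|_2^2\le K\fa_1(v)$, where $K$ depends only on $\kappa$. Also $|\nabla\rho|\le2\kappa\le2\kappa\Lambda^{-1}\rho^2$. We now fix $\Lambda$ so large that \eqref{rho} holds for $A_1$ as well.

It remains to check \eqref{cond} for $A_1$. Since $\fa_1\le4\fa_0$, Lemma \ref{patch}, with the single function $\chi_0=1$, and \eqref{rev} give
\[
\|A_1^{1/2}v\|_{p'}\le C\|A_0^{1/2}v\|_{p'}\le C\|\cD_0v\|_{p'} .
\]
Moreover,
\[
|\fa_0(u,v)-\fa_1(u,v)|\le\big(3\eta\|\cD_0u\|_p+M\|\rho u\|_p\big)\|\cD_0v\|_{p'} .
\]
We insert this in \eqref{var} for $A_0$ and absorb the first term. This gives the second condition in \eqref{cond}. By Lemmas \ref{crit} and \ref{core}, $A_1$ satisfies $(R_p)$, and hence so does $A$.
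\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}${\rm(a)}]
We may assume that $A$ is regular. Replacing $w^2$ and $U$ by $w^2+\Lambda$ and $U+\Lambda$ preserves Hypotheses \ref{hyp}, and the new weight satisfies $|\nabla w|\le\kappa\Lambda^{\sigma/2-1}w^2$. So we may also assume that
\begin{equation}\label{small}
|\nabla w|\le\delta w^2,
\end{equation}
where $\delta\le1$ is as small as we need in terms of $p$ and $\kappa$. We apply Lemma \ref{crit} with $\rho=w$ and $K=1$. Here $\tn v_r$ and $\|\cD v\|_r$ are equivalent. The constants below depend only on $p$ and $\kappa$.

For $k\ge0$ let $E_k=\{2^{k-1}\le w\le2^{k+1}\}$. Let $\chi_k=\cos(\frac\pi2(\log_2w-k))$ on $E_k$, and $\chi_k=0$ elsewhere. Then $\sum\chi_k^2=1$, $|\nabla\chi_k|\le C\delta2^k$, and no point lies in more than three of the sets $E_k$. We discard the indices for which $E_k$ is empty.

We apply Lemma \ref{ext} to $E_k$ and to the convex hull of $\{w<2^{k+2}\}$. It provides $a_k$ and $W_k$ which agree with $a$ and $W$ near $E_k$ and satisfy the hypotheses of Proposition \ref{bdd}, with $t=2^k$ and with $16\kappa$ in place of $\kappa$. Hence the operators $A_k=-\Delta_{a_k}+W_k^2+4^k$ satisfy $(R_p)$ and $(R_{p'})$ uniformly in $k$. Furthermore,
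\begin{equation}\label{loc}
|\cD(\chi_kv)|\le C\,\mathbf 1_{E_k}|\cD_kv|,\qquad|\cD_k(\chi_kv)|\le C\,\mathbf 1_{E_k}|\cD v| .
\end{equation}

Let $v\in D(\fa)$. By \eqref{loc}, Lemma \ref{patch} applies to the partial sums of $v=\sum\chi_k(\chi_kv)$, which converge in $D(\fa)$. Together with \eqref{rev} for $A_k$, it gives
\[
\|A^{1/2}v\|_{p'}^{p'}\le C\sum_k\|\cD_k(\chi_kv)\|_{p'}^{p'}\le C\|\cD v\|_{p'}^{p'} .
\]
This is the first condition in \eqref{cond}.

Let $u\in C_c^\infty$. By \eqref{loc} and by \eqref{var} for $A_k$, there are finitely many $v_k\in D(\fa_k)$ with $\sum\|\cD_kv_k\|_{p'}^{p'}\le1$ and
\[
\|\cD u\|_p\le C\Big(\sum_k\|\cD_k(\chi_ku)\|_p^p\Big)^{1/p}\le C\Big|\sum_k\fa_k(\chi_ku,v_k)\Big| .
\]
The difference $\fa_k(\chi_ku,v_k)-\fa(u,\chi_kv_k)$ equals
\[
\langle u\nabla\chi_k,\nabla_{a_k}v_k\rangle-\langle\nabla_au,v_k\nabla\chi_k\rangle+\langle(4^k-U)\chi_ku,v_k\rangle .
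\]
Its modulus is at most $C(\|\mathbf 1_{E_k}wu\|_p+\delta\|\mathbf 1_{E_k}\nabla_au\|_p)\|\cD_kv_k\|_{p'}$. Since $\|\cD\sum\chi_kv_k\|_{p'}\le C$, summing over $k$ gives
\[
\|\cD u\|_p\le C\big(n(u)+\|wu\|_p+\delta\|\cD u\|_p\big).
\]
For small $\delta$ this is the second condition in \eqref{cond}. Lemmas \ref{crit} and \ref{core} now yield $(R_p)$.
\end{proof}

\section{Maximal inequalities in \texorpdfstring{$L^p(\R^d;\C^m)$}{Lp}}\label{sec:max}

\begin{proof}[Proof of Theorem $\ref{main}${\rm(b)}]
Let $p\in(1,\infty)$. As before, we assume that $A$ is regular and that \eqref{small} holds. By Lemma \ref{core} it suffices to consider $u\in C_c^\infty$. Lemma \ref{weight} with $\beta=2p$ and H\"older's inequality give
\[
\|Uu\|_p\le\kappa\|w^2u\|_p\le C\|Au\|_p .
\]
Hence the operator $A'=-\Delta_a+W^2+w^2$ satisfies $\|A'u\|_p\le C\|Au\|_p$. Let $\cD=(\nabla_a,iW,iw)$. By Section \ref{sec:riesz}, \eqref{var} holds for $A'$, with a constant which does not depend on the small number $\delta$.

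Let $Y$ be one of the operators $iw$, $iW$, $e\cdot\nabla_a$, and let $F_\beta=[Y,X_\beta]$. For $\zeta,\zeta_\beta\in\C^m$,
\[
|(F_\beta\zeta)_\beta|\le\eps_Yw^2|\zeta|,\qquad\Big|\sum_\beta F_\beta\zeta_\beta\Big|\le\eps_Yw^2|(\zeta_\beta)_\beta| ,
\]
where $\eps_Y=\delta$ for $Y=iw$, and $\eps_Y=2\kappa$ in the other two cases. The field enters only through $|Be|\le\kappa w^2$. From \eqref{var}, applied to $Yu$, and from \eqref{comm} we obtain
\[
\|\cD Yu\|_p\le C\big(\|A'u\|_p+\|w^2u\|_p+\eps_Y\|w\cD u\|_p\big).
\]
We first take $Y=iw$. Since $|w\cD u|\le|\cD(wu)|+\delta w^2|u|$, we get $\|w\cD u\|_p\le C\|Au\|_p$ for small $\delta$. The other two choices of $Y$ then bound $\|W^2u\|_p$ and $\|\nabla_a(e\cdot\nabla_au)\|_p$. Finally, $Vu=W^2u+Uu$ and $\Delta_au=Vu-Au$.
\end{proof}

\begin{rem}\label{final}
\begin{enumerate}[\rm(i)]
\item \emph{Many particles.} Let $d=3N$ and $a=(\alpha(x_1),\dots,\alpha(x_N))$, where $\operatorname{curl}\alpha$ is bounded and measurable on $\R^3$. Let
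\[
V=w^2=1+\sum_j\phi(x_j)^2+\frac1N\sum_{j<k}\psi(x_j-x_k)^2,
\]
with $\phi$ and $\psi$ real and Lipschitz. Then Theorem \ref{main} holds with constants independent of $N$. The same is true if $|\operatorname{curl}\alpha(y)|\le\kappa(1+|y|^4)$ and $V=1+\sum_j|x_j|^4$.

\item \emph{A bound on the entries of $B$ is not enough when $p>2$.} Let $2/p<s<1$, let $0\le f\in C_c^\infty(\R^2)$ be nonzero, and put
\[
\alpha_n(y)=n^sf(ny),\qquad\phi_n=(1-\Delta+\alpha_n^2)^{-1}f .
\]
Since $\alpha_n^2\to0$ in $L^q(\R^2)$ for some $q>1$, $\phi_n$ converges uniformly to $(1-\Delta)^{-1}f>0$. Hence $\|\alpha_n\phi_n\|_p\to\infty$. In $\R^3$ take $a=(0,0,\alpha_n(y))$ and $V=1$. Testing with $\phi_n(y)\zeta(x_3/L)$, where $\zeta\in C_c^\infty(\R)$ and $L\to\infty$, shows that the norm of $\nabla_aA^{-1}$ on $L^p$ tends to infinity with $n$. So does that of $\nabla_aA^{-1/2}$. Adding inactive variables and rotating makes all the entries of $B$ smaller than $1$, and does not decrease these norms.

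\item \emph{Assertion {\rm(b)} fails for the full Hessian.} Let $d$ be even, $V=1$, $a_{2j-1}=0$ and $a_{2j}=\eps\sin(x_{2j-1}/\eps)$, so that $\op B\le1$. Fix $0\ne u\in C_c^\infty$ with $\|\Delta u\|_p\le\|u\|_p$. Then $\|Au\|_p\le3\|u\|_p$ for small $\eps$, whereas
\[
\|\nabla_a\nabla_au\|_p\ge\tfrac12\big\||B|u\big\|_p\ge c\sqrt d\,\|u\|_p .
\]

\item The convex hull in Hypothesis \ref{hyp}(iii) is needed only for Lemma \ref{ext}. We do not know whether it can be replaced by $\{w<t\}$ when $B$ is unbounded, nor whether the theorem holds for matrix-valued $a$.
\end{enumerate}
\end{rem}

\appendix
\section{Basic results}

\subsection{A Gaussian inequality}
Let $\gamma_d$ be the standard Gaussian measure on $\R^d$ and $r\in(1,\infty)$. The Gaussian Sobolev inequality \cite{Ad,CP} states that, with $C_r$ independent of $d$,
\begin{equation}\label{ls}
\int|g|^r\log^{r/2}(e+|g|)\,d\gamma_d\le C_r\qquad\text{if }\ \|g\|_{L^r(\gamma_d)}+\|\nabla g\|_{L^r(\gamma_d)}\le1 .
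\end{equation}
We keep the notation of Section \ref{sec:eff}.

\begin{lemma}\label{gauss}
Let $\Xi\ge0$ be a random variable with $[\Xi]_q\le\alpha+\beta\sqrt q$ for all $q\ge2$, where $\alpha\ge0$ and $\beta>0$. Then, for $g\in W^{1,r}(\R^d)$,
\[
[\Xi\,g(\xi_\tau)]_r\le C_r\big((\alpha+\beta)[g(\xi_\tau)]_r+\beta\sqrt\tau\,[\nabla g(\xi_\tau)]_r\big).
\]
\end{lemma}

\begin{proof}
Let $\Xi'=(\Xi-e\alpha)_+/(2e\beta)$. By Markov's inequality, $\mathbb P_x(\Xi'>y)\le e^{-4y^2}$ for $y\ge1$. It suffices to show that $[\Xi'g(\xi_\tau)]_r\le C_r$ when $[g(\xi_\tau)]_r+\sqrt\tau\,[\nabla g(\xi_\tau)]_r\le1$. For $s,t\ge0$,
\[
st\le s\log^{r/2}(e+s)+t\exp(t^{2/r}).
\]
Take $s=|g(\xi_\tau)|^r$ and $t=(\Xi')^r$. The expectation of the first term is bounded by \eqref{ls}, applied to $g(x+\sqrt\tau\,\cdot)$. That of the second is bounded by the tail estimate.
\end{proof}

\subsection{Extension from a convex set}

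\begin{lemma}\label{ext}
Let $\Omega\ne\varnothing$ be open and convex, and let $E\subset\Omega$ be closed in $\R^d$. Let $a\in L^2_{\rm loc}$ and a locally Lipschitz $W$ satisfy $\op B\le L$ and $\sum_j(\partial_jW)^2\le L^2$ on $\Omega$. Then there are $\tilde a\in L^2_{\rm loc}$ and $\tilde W$ which satisfy the same bounds on $\R^d$ and agree with $a$ and $W$ near $E$.
\end{lemma}

\begin{proof}
Let $\varrho_\eps$ be a radial mollifier supported in the ball of radius $\eps$. For small $\eps$, consider the nearest point projection onto the closed convex set $\{x:\operatorname{dist}(x,\R^d\setminus\Omega)\ge2\eps\}$, and let $\pi_\eps$ be its convolution with $\varrho_\eps$. The map $\pi_\eps$ is smooth and $1$-Lipschitz, and takes values in that set. On any given compact subset of $\Omega$, it is the identity when $\eps$ is small.

The closed $2$-forms $\pi_\eps^*(B*\varrho_\eps)$ and the functions $(W*\varrho_\eps)\circ\pi_\eps$ satisfy the required bounds on $\R^d$. Along a sequence $\eps\to0$ they converge, weakly$^*$ and locally uniformly respectively. The limits $\tilde B$ and $\tilde W$ satisfy the same bounds and agree with $B$ and $W$ on $\Omega$, and $\tilde B$ is closed.

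By the Poincar\'e lemma, $\tilde B$ is the field of some $a'\in L^2_{\rm loc}$, and $a-a'=\nabla\phi$ on $\Omega$ with $\phi\in H^1_{\rm loc}(\Omega)$. Take $\tilde a=a'+\nabla(\zeta\phi)$, where $\zeta$ is smooth, supported in $\Omega$ and equal to $1$ near $E$.
\end{proof}

\end{document}
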